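\documentclass[twocolumn,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\B{{\mathbf B}}
\def\D{{\mathbf D}}
\def\G{{\mathbf G}}
\def\Hm{{\mathbf H}}
\def\Id{{\mathbf I}}
\def\K{{\mathbf K}}
\def\Pm{{\mathbf P}}
\def\U{{\mathbf U}}
\def\V{{\mathbf V}}
\def\W{{\mathbf W}}
\def\X{{\mathbf X}}
\def\Y{{\mathbf Y}}
\def\Gama{{\boldsymbol \Gamma}}
\def\Sig{{\boldsymbol \Sigma}}
\def\Ex{{\mathbb E}}
\def\Sh{{\mathcal S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Local Processing Attains the Global Optimum: Bayes-Optimal Convolutional Sparse Coding up to One Non-Zero per Sample}
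\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convolutional sparse model describes a signal as a sum of a few filters, each convolved with a sparse sequence. Its coherence-based guarantees allow $O(\sqrt n)$ non-zeros per filter length $n$, and they do not say how well the signal can be estimated, or at what cost. We answer both questions for random codes. For a deterministic class of dictionaries, which contains almost every bank of long Gaussian or sign filters, we derive exact formulas for the mutual information and the minimum mean squared error. We then prove that a pursuit built from local operations attains this error at all but countably many noise levels, in the limit of long filters followed by long signals. In particular, stable recovery is possible in polynomial time at any density below one non-zero per sample, and is impossible above it. For unstructured dictionaries, efficient algorithms are believed to stop well short of this limit. The difference arises because a plain convolution is already spatially coupled: the code is easier to estimate near the ends of the signal, and this advantage travels inward.
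\end{abstract}

\section{Introduction}
The convolutional sparse model is a standard way of giving a long signal a description that is both global and shift invariant. A small number of filters, taken in all of their shifts, form the dictionary, and the signal is assumed to combine few of these atoms. Since every atom is short, all computations with the dictionary can be carried out on patches.

The theory of this model was founded by Papyan, Sulam and Elad \cite{PartI,PartII}. They measured sparsity within stripes of the representation, proved that greedy and convex pursuits are stable when no stripe has more than about $1/\mu(\D)$ non-zeros, where $\mu(\D)$ is the mutual coherence, and showed how to solve the convex pursuit by local processing. They closed by asking for an average-case analysis, a proper treatment of denoising, and algorithms tailored to the model. Later experiments made these questions more pressing. Convex convolutional pursuit turned out to be a disappointing denoiser unless the code is very sparse \cite{Carrera}, and it was argued in \cite{SimonElad} that one should aim at the posterior mean instead. To our knowledge, it was not known how accurate this estimator is, or whether it can be computed.

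Experience with unstructured dictionaries suggests that it cannot. For matrices with independent Gaussian entries the optimal error is known \cite{ReevesPfister,BMDK}, but over a wide range of densities all known efficient and noise-tolerant methods miss it, and this gap is believed to be inherent \cite{ZK}. The gap disappears if the matrix is \emph{spatially coupled}, i.e., assembled from independent random blocks arranged along a band \cite{KRU,KMSSZ,DJM,Takeuchi}. That remedy presupposes the freedom to design the matrix. A convolutional dictionary is given to us, and its rows are shifted copies of a single vector.

In this paper we show that a convolution needs no such redesign. We fix the number of filters, impose a deterministic incoherence condition which almost all filters satisfy, and draw the entries of the code independently. We determine the mutual information and the Bayes risk exactly, and we prove that a local message passing algorithm approximates the posterior mean to any prescribed mean squared accuracy. As a consequence, the number of non-zeros that can be stably recovered per filter length $n$ is $(1-o(1))n$, and the denoising error at low noise is that of an oracle which knows the support. The proofs rest on two new results: a state evolution for deterministic matrices that asks only for certain entries to tend to zero, and a threshold saturation theorem derived from shift invariance, without an explicit coupling kernel.

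These results are asymptotic. The formulas for the mutual information and the denoising error hold whenever the signal is much longer than the filters. The guarantee for the algorithm concerns linear convolution, and lets $n$ grow first, with the signal length a large fixed multiple of $n$.

Section \ref{Sec:Prelim} reviews Bayesian linear estimation and the convolutional model, and Section \ref{Sec:Problem} poses the problem. The fundamental limits are derived in Section \ref{Sec:Theory}, and the algorithm that attains them is the subject of Section \ref{Sec:Local}. Section \ref{Sec:Conclusions} lists the questions that remain open.

\section{Preliminaries}
\label{Sec:Prelim}
\subsection{The Global Bayesian Model}
Let $\pi_1,\dots,\pi_m$ be distributions on $\mathbb R$ with variance one. Suppose $\Gamma\sim\pi_k$ is observed as $R=\Gamma+\gamma^{-1/2}Z$, with $Z$ standard Gaussian. We denote the posterior mean by $\eta_k(R;\gamma)$, its mean squared error by $e_k(\gamma)$, and the mutual information, in nats, by $I_k(\gamma)$. The function $e_k$ is positive and continuous on $[0,\infty)$, smooth on $(0,\infty)$, and \cite{GSV,GWSV}
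\begin{equation}\label{eq:scalar}
\begin{gathered}
I_k'=\tfrac12 e_k,\qquad e_k'=-\Ex\left[\Var(\Gamma|R)^2\right],\\
\partial_R\,\eta_k=\gamma\Var(\Gamma|R).
\end{gathered}
\end{equation}
The first identity, the I-MMSE relation, holds for vectors as well. Since $e_k'\le-e_k^2$ and $e_k(0)=1$, the \emph{extrinsic variance}
\begin{equation}
\phi_k(\gamma)=\left(1/e_k(\gamma)-\gamma\right)^{-1}
\end{equation}
is non-increasing with values in $(0,1]$, and $e_k=\phi_k/(1+\gamma\phi_k)$. We assume throughout that $\eta_k(\cdot\,;\gamma)$ is Lipschitz, uniformly for $\gamma$ in compact subsets of $(0,\infty)$. By \eqref{eq:scalar}, this covers every bounded prior and the Bernoulli--Gaussian prior. No symmetry is needed.

Statistical physics predicts that a large linear model with generic singular vectors reduces to such scalar channels, through a variational formula involving the spectrum of the matrix \cite{OpperWinther,TUK,Tulino}. Published proofs cover Gaussian matrices \cite{ReevesPfister,BMDK}, certain products of them \cite{BMMK}, and rotationally invariant matrices under a high temperature condition \cite{LFSW}. The associated algorithm is Expectation Propagation (EP) \cite{Minka}, known in this setting as orthogonal or vector approximate message passing \cite{MaPing,RSF}. Its error follows a deterministic recursion called state evolution, which has been extended to several classes of semi-random and deterministic matrices \cite{DSL,WZF,GJKP}.

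Three works are closest to ours. Donoho, Javanmard and Montanari \cite{DJM} proved that spatially coupled Gaussian matrices reach the information-theoretic sampling limit, and Takeuchi \cite{Takeuchi} treated coupled rotationally invariant blocks. Daniels et al.\ \cite{Daniels} observed that a random multi-channel convolution is a permuted spatially coupled matrix. They let the numbers of input and output channels grow while the filter length stays fixed, and found the same state evolution as for a dense Gaussian matrix. Our regime is the opposite one, with a single output channel and a fixed number of filters. We also mention the time-frequency sampling scheme of \cite{JM}, which was designed to imitate spatial coupling and is supported by simulations.

\subsection{The Convolutional Sparse Model}
Let $d_1,\dots,d_m\in\mathbb R^n$ be filters, extended by zero to $\mathbb Z$, with transfer functions $\hat d_k(\theta)$. An index $a=(i,k)$ in $\mathcal A=\mathbb Z\times\{1,\dots,m\}$ refers to the atom $d_k(\cdot-i)$, at position $i$ in channel $k$. We write $\G$ for the Gram matrix of all these atoms, which is infinite, banded and shift invariant. The dictionary $\D$ consists of the atoms in
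\[
\Omega=\{0,\dots,N-1\}\times\{1,\dots,m\},
\]
so it has $N+n-1$ rows and $mN$ columns. The circular dictionary of \cite{PartI,PartII} is obtained by wrapping the last $n-1$ rows around. This difference will not affect the optimal denoising error, but our algorithm relies on it.

A stripe of a code $\Gama\in\mathbb R^\Omega$ consists of the coefficients at $2n-1$ consecutive positions, and $\|\Gama\|_{0,\infty}$ is the largest number of non-zeros in a stripe.

\section{From Worst-Case to Average-Case Analysis}
\label{Sec:Problem}
Let the entries $\Gamma_{(i,k)}\sim\pi_k$ be independent, and suppose we observe
\begin{equation}
\Y=\X+\mathbf E,\qquad \X=\D\Gama,
\end{equation}
where $\mathbf E$ is white Gaussian noise of variance $\sigma^2=1/s$. The filters, the priors and $s$ are known. If $\rho_k$ is the probability of a non-zero under $\pi_k$, then $\rho=\sum_k\rho_k$ is the mean number of non-zeros per sample, and an average stripe holds $(2n-1)\rho$ of them.

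The stability guarantee for Basis Pursuit in \cite{PartII} requires
\begin{equation}\label{eq:old}
\|\Gama\|_{0,\infty}<\frac13\left(1+\frac1{\mu(\D)}\right).
\end{equation}
For $m\ge2$, the Welch bound then limits $\rho$ to $O(n^{-1/2})$ \cite{PartI}. General results for random supports do better but lose a logarithmic factor \cite{Tropp}. This factor was recently removed, up to a constant, for randomly subsampled unitary matrices \cite{Chen}. We keep $\rho$ fixed as $n$ grows, and seek the exact values of the Bayes risks
\begin{equation}
\begin{aligned}
\mathcal R_X&=\tfrac1N\,\Ex\|\X-\Ex[\X|\Y]\|_2^2,\\
\mathcal R_\Gamma&=\tfrac1N\,\Ex\|\Gama-\Ex[\Gama|\Y]\|_2^2,
\end{aligned}
\end{equation}
where the filters are held fixed. No estimator can improve on these. Even for a finite alphabet, computing the posterior mean by dynamic programming takes time exponential in $mn$.

\section{Theoretical Analysis}
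\label{Sec:Theory}
\subsection{Diffuse Dictionaries}
A small mutual coherence means that an atom interacts weakly with any other single atom. We need the same for indirect interactions, and for short runs of atoms. A \emph{window} is a set $J=I\times\{k\}$, where $I\subseteq\mathbb Z$ is a finite or infinite interval, and $\Pm_J$ is the projection onto its coordinates. A \emph{chain} of length $q$ is a product
\[
\W=\G\Pm_{J_1}\G\cdots\Pm_{J_{q-1}}\G .
\]

\begin{defn}\label{def:diffuse}
A sequence of banks of $m$ filters, with $n\to\infty$, is \emph{diffuse} if the following hold.
\begin{enumerate}[(D1)]
\item There is $C_0$ such that, for every $q$,
\[
\limsup_{n}\ \sup_{\W,a}|W_{aa}|\le C_0^q\,q!,
\]
where $\W$ ranges over the chains of length $q$.
\item For every $q$ and every sequence $\ell_n=o(n)$, we have $\sum_{b\in J\setminus\{a\}}W_{ab}^2\to0$, uniformly over $a$, chains of length $q$, and windows with $|J|\le\ell_n$.
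\item For $\theta$ uniform on $[0,2\pi]$, the vector $(|\hat d_k(\theta)|^2)_k$ converges in law to some $S=(S_1,\dots,S_m)$ with $\Ex S_k>0$ for every $k$.
\end{enumerate}
\end{defn}

Condition (D1) is automatic when $\|\G\|$ stays bounded, and (D2) with $q=\ell_n=1$ says that the mutual coherence tends to zero. The definition is unaffected by rescaling the filters, so the unit variance of the priors is no restriction.

\begin{thm}{(Almost all filters are diffuse):}\label{thm:random}
Let $d_k(j)=\xi_{k,j}/\sqrt n$ for $0\le j<n$, where the $\xi_{k,j}$ are independent standard Gaussians, or independent random signs. Then the sequence is almost surely diffuse, and $S_1,\dots,S_m$ are independent exponential variables of mean one.
\end{thm}

\begin{proof}
We count pairings, as is usual for random Toeplitz matrices \cite{BDJ}. Let $a=(i,k_0)$, $b=(j,k_q)$, and let $J_h$ lie in channel $k_h$. Then
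\[
W_{ab}=n^{-q}\sum\ \prod_{h=1}^q\xi_{k_{h-1},\alpha_h}\,\xi_{k_h,\beta_h},
\]
where the sum runs over a set of tuples $(\alpha,\beta)\in\{0,\dots,n-1\}^{2q}$, all of which satisfy
\begin{equation}\label{eq:constraint}
\textstyle\sum_h(\alpha_h-\beta_h)=j-i.
\end{equation}
A term has non-zero mean only if each of its variables is repeated. There are $O(n^{q-1})$ terms with fewer than $q$ distinct variables. The other contributing terms correspond to pairings of the $2q$ factors. If a pairing joins two $\alpha$'s, then \eqref{eq:constraint} fixes one of its $q$ free indices, leaving $O(n^{q-1})$ terms. The remaining $q!$ pairings match each $\alpha$ with a $\beta$, which forces $j=i$ and $k_0=k_q$. Hence
\[
|\Ex W_{ab}|\le q!\,\mathbf 1_{a=b}+O(1/n).
\]
Two terms are correlated only if they share a variable and every variable occurs at least twice among their $4q$ factors. Either there are fewer than $2q$ distinct variables, or a shared one occurs exactly once in the first term and its index is fixed by \eqref{eq:constraint}. Thus $\Var W_{ab}=O(1/n)$.

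By hypercontractivity \cite{ODonnell}, the $L^p$ norm of a polynomial of degree $2q$ in these variables is at most $(p-1)^q$ times its $L^2$ norm, for $p\ge2$. So $|W_{aa}-\Ex W_{aa}|>n^{-1/4}$ has probability $O(n^{-p/4})$ for every $p$. Since $\G$ is banded and shift invariant, there are only $O(n^{2q})$ different polynomials $W_{aa}$. By the Borel--Cantelli lemma, $\sup|W_{aa}-\Ex W_{aa}|\to0$ almost surely for every $q$, which gives (D1).

If $J$ is a window not containing $a$, then $\sum_{b\in J}W_{ab}^2=(\W\Pm_J\W^\top)_{aa}$ is a diagonal entry of a chain, and its mean is $O(|J|/n)$. Removing $a$ from a window leaves at most two windows, so (D2) follows. Finally, each mixed moment of $(|\hat d_k(\theta)|^2)_k$ with respect to $\theta$ is a diagonal entry of a chain whose windows are entire channels. Its mean tends to the corresponding moment of $S$, because for $\theta\notin\pi\mathbb Z$ the $\hat d_k(\theta)$ are independent and asymptotically standard complex Gaussian, with uniformly bounded moments. The law of $S$ is determined by its moments, and (D3) follows.
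\end{proof}

\subsection{The Exact Bayes Risk}
Our proofs involve an auxiliary observation of $\Gama$ in independent white Gaussian noise of variance $1/r$. We include $r\ge0$ in the following definitions, with the understanding that $r=0$ unless stated otherwise. For $v\in[0,1]^m$ and $\gamma\in[0,\infty)^m$, let
\begin{align}
\Lambda(v)&=\frac12\sum_k\log(1+rv_k)\nonumber\\
&\quad+\frac12\,\Ex\log\Big(1+\sum_k\frac{s\,v_kS_k}{1+rv_k}\Big),\label{eq:Lambda}\\
\Phi(v,\gamma)&=\Lambda(v)+\sum_k\Big[I_k(\gamma_k)-\frac12\log(1+\gamma_kv_k)\Big].\nonumber
\end{align}
A pair $(v,\gamma)$ is \emph{critical} if, for every $k$,
\begin{equation}\label{eq:critical}
2\,\partial_k\Lambda(v)=\frac{\gamma_k}{1+\gamma_kv_k},\qquad v_k=\phi_k(\gamma_k).
\end{equation}
Let $F(s,r)$ be the least value of $\Phi$ over critical pairs, and write $F(s)=F(s,0)$. A critical pair attaining this value is called a \emph{minimizer}. Minimizers exist by Lemma \ref{lem:envelope} in Appendix \ref{App:Optimal}. The potential $\Phi$ has the form proposed in \cite{OpperWinther,TUK}.

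\begin{thm}{(Mutual information and optimal denoising error):}\label{thm:risk}
Suppose the filters are diffuse, $n\to\infty$ and $N/n\to\infty$. For both linear and circular convolution:
\begin{enumerate}[ a) ]
\item $I(\Gama;\Y)/N\to F(s)$ for every $s>0$, and $F$ is concave.
\item If $F$ is differentiable at $s$, then the minimizer $(v^*,\gamma^*)$ is unique, and $\mathcal R_X$ converges to
\[
\mathcal E_X(s)=\Ex\,\frac{\sum_kv_k^*S_k}{1+s\sum_kv_k^*S_k}.
\]
\end{enumerate}
\end{thm}

The proof is given in Appendix \ref{App:Optimal}. We call $s$ \emph{regular} if $F$ is differentiable there. By concavity, all but countably many values are regular. For these we also define
\[
\mathcal E_\Gamma(s)=\textstyle\sum_ke_k(\gamma_k^*),
\]
which Theorem \ref{thm:main} will identify as the optimal error for the code.

The theorem places no restriction on the noise level or on the number of critical pairs, and the filters enter it only through the distribution of their power spectra. Sparsity is not assumed. For instance, with $m=1$ and binary inputs it gives the information rate of an intersymbol interference channel with a long random impulse response.

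\subsection{Stability up to One Non-Zero per Sample}
We now extract from the formula the density at which stable recovery ends.

\begin{thm}{(Sharp threshold for stable recovery):}\label{thm:threshold}
Suppose that the filters are diffuse, every $S_k$ is almost surely positive, and the non-zero part of every $\pi_k$ has a density. Let $\sigma\to0$ with $s=\sigma^{-2}$ regular.
\begin{enumerate}[ a) ]
\item If $\rho<1$, then $\mathcal E_X=(\rho+o(1))\,\sigma^2$ and $\mathcal E_\Gamma=O(\sigma^2)$.
\item If $\rho>1$, then $\mathcal E_\Gamma$ stays bounded away from zero.
\end{enumerate}
\end{thm}

\begin{proof}
For such priors, $\gamma e_k(\gamma)\to\rho_k$ as $\gamma\to\infty$ \cite{WuVerdu}. Put $Q=s\sum_kv_k^*S_k$. Multiplying the first equation in \eqref{eq:critical} by $v_k^*$ and summing over $k$ gives
\begin{equation}\label{eq:dof}
s\,\mathcal E_X=\Ex\frac{Q}{1+Q}=\sum_k\gamma_k^*\,e_k(\gamma_k^*).
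\end{equation}
The middle expression is less than one. If $\rho>1$, then $\min_k\gamma_k^*$ must stay bounded, which proves b).

Let $\rho<1$. By independence, $I(\Gama;\Y)$ is at most the sum over $a$ of the information about $\Gamma_a$ given all other entries. Therefore
\[
F(s)\le\textstyle\sum_kI_k(s\,\Ex S_k)=(\rho/2+o(1))\log s.
\]
On the other hand, $\sup_\gamma\gamma e_k(\gamma)<1$, so $1+\gamma_k^*v_k^*=(1-\gamma_k^*e_k(\gamma_k^*))^{-1}$ is bounded. Hence $F(s)\ge\frac12\Ex\log(1+sv_k^*S_k)-O(1)$ for every $k$. If $v_k^*$ stayed away from zero along a subsequence, this would be at least $(1/2-o(1))\log s$, a contradiction. So every $v_k^*$ tends to zero and every $\gamma_k^*$ to infinity, and \eqref{eq:dof} gives $s\,\mathcal E_X\to\rho$. As $\rho<1$, the same equation forces $sv_k^*$ to stay bounded, and $e_k(\gamma_k^*)\le v_k^*$ completes the proof.
\end{proof}

The filters of Theorem \ref{thm:random} satisfy these hypotheses. In comparison with \eqref{eq:old}, an average stripe may now hold almost $2n$ non-zeros instead of $O(\sqrt n)$, at the price of a random model for the code and the noise. The error $\rho\sigma^2$ is that of least squares on the true support.

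\section{From Global Inference to Local Processing}
\label{Sec:Local}
The previous section describes what an unlimited computer could achieve. We now show that local processing achieves the same.

\subsection{A Pursuit with Position-Dependent Variances}
Normalize the observations as $\overline\Y=\B\Gama+\zeta$, with $\zeta$ standard Gaussian. Thus $\B=\sqrt s\,\D$, stacked on top of $\sqrt r\,\Id$ when $r>0$. By shifting, the column $\B_a$ is defined for every $a\in\mathcal A$, and these columns have Gram matrix $s\G+r\Id$.

A \emph{profile} is a function $v:\mathcal A\to[0,1]$, which records the remaining uncertainty about each coefficient. Put $\V=\diag(v)$ and
\begin{equation}\label{eq:KH}
\begin{gathered}
\K(v)=\Id+\sum_av_a\B_a\B_a^\top,\\
H_{ab}(v)=\B_a^\top\K(v)^{-1}\B_b,\qquad
\gamma_a(v)=\frac{H_{aa}}{1-v_aH_{aa}}.
\end{gathered}
\end{equation}
The number $\gamma_a(v)$ is the signal-to-noise ratio with which the best linear filter sees the coefficient $a$, when the other coefficients have variances $v$. Algorithm \ref{alg} alternates this linear filter with a scalar shrinkage. It is EP \cite{Minka,MaPing,RSF}, a method already used for channel equalization \cite{Santos}, with variances that depend on the position but not on the data.

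\begin{algorithm}[t]
$U_a^0=\Ex\Gamma_a$ and $v_a^0=1$ for $a\in\Omega$; all $v^t$ vanish off $\Omega$\;
\For{$t=0,\dots,T-1$, and all $a=(i,k)\in\Omega$}{
\vspace{0.15cm}
Gains (independent of the data):\newline
$\gamma=\gamma_a(v^t),\quad e=e_k(\gamma),\quad v_a^{t+1}=\phi_k(\gamma)$\;
\vspace{0.15cm}
Linear Filtering:\newline
$R_a^t=U_a^t+\dfrac{\B_a^\top\K(v^t)^{-1}(\overline\Y-\B\U^t)}{H_{aa}(v^t)}$\;
\vspace{0.15cm}
Local Shrinkage:\newline
$U_a^{t+1}=\dfrac{\eta_k(R_a^t;\gamma)-\gamma e\,R_a^t}{1-\gamma e}$\;
}
$\hat\Gama=\U^T+\diag(v^T)\,\B^\top\K(v^T)^{-1}(\overline\Y-\B\U^T)$\;
\caption{Posterior mean estimation by local processing.}
\label{alg}
\end{algorithm}

The gains are computed once per dictionary, in polynomial time. Each iteration then solves one banded system, whose condition number is at most $1+s\|\D\|^2$. This is $O(\log n)$ for the filters of Theorem \ref{thm:random}. The system can be solved by Chebyshev iteration, which only multiplies by $\D$ and $\D^\top$, and these are the patch extraction and aggregation steps of \cite{PartII}.

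\begin{thm}{(Bayes optimality of the local pursuit):}\label{thm:main}
Suppose the filters are diffuse and $s$ is regular. For every $\epsilon>0$ and every sufficiently large integer $L$ there is $T$ such that, for $N=Ln$ and all sufficiently large $n$:
\begin{enumerate}[ a) ]
\item The output of Algorithm \ref{alg} satisfies
\begin{align*}
\tfrac1N\Ex\|\hat\Gama-\Gama\|_2^2&\le\mathcal E_\Gamma(s)+\epsilon,\\
\tfrac1N\Ex\|\D\hat\Gama-\X\|_2^2&\le\mathcal E_X(s)+\epsilon.
\end{align*}
\item $\mathcal R_\Gamma\ge\mathcal E_\Gamma(s)-\epsilon$ and $\mathcal R_X\ge\mathcal E_X(s)-\epsilon$.
\item Consequently, $\frac1N\Ex\|\hat\Gama-\Ex[\Gama|\Y]\|_2^2\le2\epsilon$.
\end{enumerate}
\end{thm}

Together with Theorem \ref{thm:threshold}, this gives stable recovery in polynomial time for every $\rho<1$. Noiseless data can be recovered to any prescribed mean squared accuracy by adding a little noise. The number of iterations does not depend on $n$.

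The proof, in Appendix \ref{App:Optimal}, combines the next two theorems with an area argument in the manner of \cite{MMU,BMDK}. Both theorems hold for diffuse filters, $s>0$, $r\ge0$, and $N=Ln$ with $L$ fixed.

\subsection{Tracking the Error}
Let $\Sig(v)=\V-\V\Hm(v)\V$. This would be the error covariance of the last step of the algorithm if the entries of $\U^T-\Gama$ were uncorrelated with each other and with the noise, with variances $v$. They are in fact functions of the same data, and the dictionary is deterministic. Nevertheless, the prediction is correct.

\begin{thm}{(State evolution):}\label{thm:SE}
For every fixed $T$, as $n\to\infty$,
\begin{align*}
\Ex\|\hat\Gama-\Gama\|_2^2&=\tr\Sig(v^T)+o(n),\\
\Ex\|\D\hat\Gama-\X\|_2^2&=\tr\left(\G\,\Sig(v^T)\right)+o(n).
\end{align*}
\end{thm}

The proof is in Appendix \ref{App:SE}. It uses only the randomness of the code and the noise, through Stein's method and second-order Poincar\'e estimates of the kind developed in \cite{Chatterjee,NP}. For comparison, the theorem of \cite{DSL} requires randomly signed columns, a bounded operator norm, and Gram powers with asymptotically constant diagonals. The last two requirements fail here.

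\subsection{Propagation from the Boundary}
Far from the ends of the signal, the profile $v^t$ first settles at the \emph{worst} critical pair, as it would for an unstructured dictionary. An atom near an end overlaps with fewer unknown atoms, and so its variance drops further. This helps its neighbors in turn. The next theorem shows that the resulting front cannot stall. We call a minimizer $(v^*,\gamma^*)$ \emph{maximal} if no other minimizer has $v\ge v^*$ in every coordinate.

\begin{thm}{(Threshold saturation):}\label{thm:saturation}
For every maximal minimizer $(v^*,\gamma^*)$,
\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \max_{(i,k)\in\Omega}\big(v^T_{(i,k)}-v_k^*\big)\le0.
\]
\end{thm}

The proof, in Appendix \ref{App:Saturation}, shifts a hypothetical stalled front and compares potentials, an idea taken from \cite{DJM,Yedla}. In those works the positions interact through an explicit averaging kernel. Here they interact through the inverse of an infinite Toeplitz-like matrix, and we work with its determinant instead.

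\section{Conclusion and Future Work}
\label{Sec:Conclusions}
For diffuse convolutional dictionaries and independent coefficients, we have determined the optimal estimation error and shown that a local algorithm attains it. The short support of the atoms, which makes patch processing possible, also removes the gap between what is statistically possible and what is efficiently computable. Several questions are left open:
\begin{itemize}
\item Theorem \ref{thm:main} fixes $N/n$ before $n$ grows, and gives no rate. Longer signals are covered only if known silent gaps of length $n$ split them into such pieces. A guarantee for a single pass over, say, $n^2$ samples would need a state evolution that is uniform in time.
\item The algorithm starts from a boundary. We do not know whether the Bayes risk of the circular model can be attained efficiently when no stretch of the code is known.
\item Exact recovery from noiseless data, two-dimensional signals, and unknown filters or priors are not treated here.
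\end{itemize}

\appendices
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section{Properties of the Linear Filter}
\label{App:Filter}
In the appendices $n$ is large, and $C$ denotes constants independent of $n$. Let $\Lambda_n$ and $\Phi_n$ be defined as $\Lambda$ and $\Phi$, with $(|\hat d_k(\theta)|^2)_k$ in place of $S$. By (D1) with $q=2$, these vectors have bounded second moments. So (D3) gives $\|d_k\|_2^2\to\Ex S_k$, and $\Lambda_n$ converges to $\Lambda$ together with its first derivatives in $v$, $s$ and $r$. We identify $v\in[0,1]^m$ with the profile equal to $v_k$ throughout channel $k$. The shift of a profile is $(\Sh v)_{(i,k)}=v_{(i+1,k)}$, so that $\gamma_{(i+1,k)}(v)=\gamma_{(i,k)}(\Sh v)$. Finally, $\TV(v)=\sum_a|(\Sh v)_a-v_a|$.

\begin{lemma}\label{lem:basic}
There are constants $\gamma_{\min},\gamma_{\max}>0$ such that, for every profile $v$ and every $a=(i,k)$:
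\begin{enumerate}[ a) ]
\item $\gamma_{\min}\le H_{aa}\le\gamma_a(v)\le\|\B_a\|_2^2\le\gamma_{\max}$, and $\Hm\V\Hm\preceq\Hm$.
\item $\gamma_a(v)$ does not depend on $v_a$, and for $b\ne a$,
\[
\partial\gamma_a/\partial v_b=-(1+\gamma_av_a)^2H_{ab}^2.
\]
\item If $v\in[0,1]^m$, then $H_{aa}=2\partial_k\Lambda_n(v)$, and $\gamma_a(v)$ converges to the solution $\bar\gamma_k(v)$ of the first equation in \eqref{eq:critical}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K_a=\K-v_a\B_a\B_a^\top\succeq\Id$. The Sherman--Morrison formula gives $\gamma_a=\B_a^\top\K_a^{-1}\B_a$ and $\K_a^{-1}\B_a=(1+\gamma_av_a)\K^{-1}\B_a$. These imply b) and the upper bounds in a). By the Cauchy--Schwarz inequality, $H_{aa}\ge\|\B_a\|_2^4/\B_a^\top\K\B_a$. The denominator is at most $\|\B_a\|_2^2+((s\G+r\Id)^2)_{aa}$, which is bounded by (D1). Also,
\[
\Hm\V\Hm=\B^\top\K^{-1}(\K-\Id)\K^{-1}\B\preceq\Hm.
\]
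For c), the Fourier symbol $M(\theta)$ of $s\G+r\Id$ is $r\Id$ plus a rank-one matrix with diagonal $s|\hat d_k(\theta)|^2$. Hence $2\Lambda_n(v)$ is the average over $\theta$ of $\log\det(\Id+\V M(\theta))$. Its derivative in $v_k$ is the average of $[M(\Id+\V M)^{-1}]_{kk}$, which is $H_{aa}$.
\end{proof}

Set $v_{\min}=\min_k\phi_k(\gamma_{\max})>0$, and note that each $\phi_k$ is Lipschitz on $[\gamma_{\min},\gamma_{\max}]$. The next lemma shows that the influence of other atoms on $\gamma_a$ is spread over distances of order $n$.

\begin{lemma}\label{lem:kernel}
Let $\kappa_{ab}=v_av_bH_{ab}(v)^2$. Then $\sum_b\kappa_{ab}\le1$. Moreover, fix $C_1$ and sequences $\ell_n=o(n)$ and $R_n\to\infty$. Uniformly over $a$ and over profiles with $\TV(v)\le C_1$, the sum of $\kappa_{ab}$ tends to zero on each of the following sets:
\begin{enumerate}[ a) ]
\item $b\in J\setminus\{a\}$, for any window with $|J|\le\ell_n$;
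\item all $b$ whose position is more than $R_nn$ away from that of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\V^{1/2}\Hm\V^{1/2}=\Id-(\Id+\mathbf Z)^{-1}$, where $\mathbf Z=\V^{1/2}(s\G+r\Id)\V^{1/2}$. This matrix has norm at most one, which gives the first claim. Factoring $(\Id+r\V)^{1/2}$ out of both sides of $\Id+\mathbf Z$ reduces the other claims to the case $r=0$, with the profile $v/(1+rv)$.

Take any sequence of profiles, atoms and windows, and let $\nu_n$ be the spectral measure of $\mathbf Z$ at the coordinate vector $\mathbf e_a$. The matrix $\V$ is a linear combination of projections onto half-lines and entire channels, with coefficients of absolute sum at most $m+C_1$. By (D1), $\limsup_n\int x^q\,d\nu_n\le C^qq!$. Along a subsequence, $\nu_n$ therefore converges, weakly and in all moments, to a measure $\nu$ with a finite exponential moment. Polynomials are dense in $L^2(\nu)$, so for any $\epsilon>0$ there is a polynomial $p$ with
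\[
\|(\Id+\mathbf Z)^{-1}\mathbf e_a-p(\mathbf Z)\mathbf e_a\|_2^2=\int\Big(\frac1{1+x}-p\Big)^2d\nu_n<\epsilon
\]
for large $n$ in the subsequence. The vector $p(\mathbf Z)\mathbf e_a$ vanishes at distances above $n\deg p$, and its energy on $J\setminus\{a\}$ tends to zero by (D2). Since $\epsilon$ and the sequence were arbitrary, both claims follow.
\end{proof}

\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}
\section{State Evolution (Proof of Theorem \ref{thm:SE})}
\label{App:SE}
We begin with a lemma that does not involve convolutions. In it, $M\to\infty$, and $|\cdot|$ is the Euclidean or Frobenius norm. For deterministic arrays, $X\simeq X'$ means $|X-X'|^2=o(M)$.

\begin{lemma}\label{lem:SE}
Let $\xi=(\omega,\zeta)$ be a standard Gaussian vector with $\omega\in\mathbb R^M$. Put $z^{-1}=0$ and, for $0\le t\le T$ with $T$ fixed,
\[
y_a^t=(z_a^{t-1},\omega_a),\quad x_a^t=g_a^t(y_a^t),\quad z^t=\Psi_tx^t+\Xi_t\zeta.
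\]
Let $V_t=\diag(v^t)$ be bounded, $C_t=\Psi_tV_t\Psi_t^\top+\Xi_t\Xi_t^\top$ and $C_{-1}=0$. Assume that:
\begin{enumerate}
\item $\Psi_t$ and $\Xi_t$ are deterministic, with bounded operator norms. The entries of $\Psi_t$ and the off-diagonal entries of $C_t$ tend to zero uniformly.
\item The functions $g_a^t$ have uniformly bounded derivatives of orders one to three, and $g_a^0$ depends only on $\omega_a$.
\item For a centered Gaussian $Z$ with covariance $\diag((C_{t-1})_{aa},1)$,
\[
\Ex g_a^t(Z)=\Ex\,\partial_1g_a^t(Z)=0,\qquad\Ex g_a^t(Z)^2=v_a^t.
\]
\end{enumerate}
Then, for some bounded deterministic vectors $\beta^t$,
\begin{equation}\label{eq:SEclaim}
\begin{gathered}
\Ex x^t\simeq0,\qquad\Cov(x^t)\simeq V_t,\\
\Cov(x^t,\zeta)\simeq0,\qquad\Cov(x^t,\omega)\simeq\diag(\beta^t).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Call a family $(\epsilon_a)$ \emph{negligible} if $\sum_a\Ex\epsilon_a^2=o(M)$, and a random matrix $X$ \emph{flat} if $\sum_{a,b}\Ex X_{ab}^4=o(M)$. The largest absolute entries of the rows of a flat matrix form a negligible family, and so do those of the columns. We use the Gaussian Poincar\'e inequality $\Ex|f-\Ex f|^p\le C\,\Ex|\nabla f|^p$ for $p=2,4$. All the vectors $x^t,z^t$ are $C$-Lipschitz functions of $\xi$, so their covariance matrices have bounded operator norms.

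Define $\Delta_t=\diag(\partial_1g_a^t(y_a^t))$ and, for $q\le t$,
\[
\Theta^{t,q}=\Psi_t\Delta_t\Psi_{t-1}\cdots\Delta_{q+1}\Psi_q.
\]
We need two consequences of the chain rule. First, let $f=\langle p,x^t\rangle$, and put $p^t=p$ and $p^q=(\Delta_t\Theta^{t-1,q})^\top p$ for $q<t$. Then $\nabla^2f=\sum_{q,c}p_c^q(\nabla y_c^q)^\top\nabla^2g_c^q\,\nabla y_c^q$. Hence, for any vector $h$,
\begin{equation}\label{eq:hess}
|\nabla^2f\,h|^2\le C\sum_{q\le t}\sum_c(p_c^q)^2\,|\nabla y_c^q\,h|^2.
\end{equation}
Second, for fixed vectors $p,p'$,
\begin{equation}\label{eq:prod}
|\nabla(p^\top\Delta_jp')|^2\le C\sum_c(p_cp_c')^2.
\end{equation}
We apply \eqref{eq:prod} to each diagonal factor of a product in turn, writing $\Theta^{t,q}=\Theta^{t,j}\Delta_j\Theta^{j-1,q}$.

We prove by induction on $t$ that \eqref{eq:SEclaim} holds and that $\Theta^{j,q}$ is flat for all $q\le j\le t$. The case $t=0$ is immediate. Assume the statement for $t$, and abbreviate $y=y^{t+1}$, $x=x^{t+1}$ and $g_a=g_a^{t+1}$. Let $\lambda_a$ be the largest absolute entry in row $a$ or column $a$ of any $\Theta^{j,q}$ with $j\le t$. This family is bounded and negligible. For $f=z_a^j$, the vectors $p^q$ in \eqref{eq:hess} are rows of $\Theta^{j,q}$. So for $q\le t+1$, the Hessians of both components of $y_a^q$ have operator norm at most $C\lambda_a$ and Frobenius norm at most $C$.

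\emph{Step 1: The Stein kernels concentrate.} With $\xi'$ an independent copy of $\xi$, let
\[
A_a(\xi)=\int_0^1\Ex_{\xi'}\nabla y_a\big(\tau\xi+\sqrt{1-\tau^2}\,\xi'\big)\,d\tau,
\]
a matrix with two rows. The Gaussian covariance identity \cite{NP} states that $\Cov(y_a,f)=\Ex[A_a\nabla f]$. The matrix obtained by stacking all $A_a$ has bounded operator norm. The derivative of a row of $A_a$ has Frobenius norm at most $C$ and operator norm at most $C\lambda_a'$, where $\lambda_a'$ is the same average of $\lambda_a$. By Jensen's inequality, $(\lambda_a')$ is negligible.

For $q\le t+1$, consider the $2\times2$ matrices $Q^q_{ac}=A_a(\nabla y_c^q)^\top$, whose means are $\Cov(y_a,y_c^q)$. The gradient of an entry of $Q^q_{ac}$ has two terms. The term that differentiates $A_a$ has norm at most $C\lambda_a'$, and its squared norms sum over $c$ to at most $C$. The other has norm at most $C\lambda_c$, and its squared norms sum over $a$ to at most $C$. Thus $\sum_{a,c}\Ex|\nabla Q_{ac}^q|^4=o(M)$, and $Q^q-\Ex Q^q$ is flat.

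By \eqref{eq:SEclaim}, $\Ex z^t\simeq0$, $\Cov(z^t)\simeq C_t$ and $\Cov(z^t,\omega)\simeq\Psi_t\diag(\beta^t)$. Let $\Sigma_a=\diag((C_t)_{aa},1)$. Using assumption 1), we conclude that
\[
\epsilon_a=|\Ex y_a|+|Q_{aa}^{t+1}-\Sigma_a|+\max_{c\ne a}|Q_{ac}^{t+1}|
\]
is negligible. We write $\bar\epsilon_a=(\Ex\epsilon_a^2)^{1/2}$.

\emph{Step 2: The coordinates are nearly Gaussian.} Let $Z\sim N(0,\Sigma_a)$. For a smooth $\varphi:\mathbb R^2\to\mathbb R$, put
\[
\psi(y)=\int_0^1\Ex\nabla\varphi\big(\tau y+\sqrt{1-\tau^2}\,Z\big)\,d\tau.
\]
Differentiating $\Ex\varphi(\tau y+\sqrt{1-\tau^2}Z)$ in $\tau$ shows that $\varphi(y)-\Ex\varphi(Z)=\langle y,\psi(y)\rangle-\tr(\Sigma_a\nabla\psi(y))$. We multiply by $f$ and apply the covariance identity to obtain
\begin{multline}\label{eq:stein}
\Ex\big[(\varphi(y_a)-\Ex\varphi(Z))f\big]=\big\langle\Ex y_a,\Ex[\psi(y_a)f]\big\rangle\\
+\Ex\big[f\tr\big((Q_{aa}^{t+1}-\Sigma_a)\nabla\psi(y_a)\big)\big]\\
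+\Ex\big\langle\psi(y_a),A_a\nabla f\big\rangle.
\end{multline}
With $f=1$, this gives $|\Ex\varphi(y_a)-\Ex\varphi(Z)|\le C\bar\epsilon_a$ whenever $\varphi$ has bounded first and second derivatives. So $\Ex x_a$ and $\Ex(\Delta_{t+1})_{aa}$ are negligible. For $\varphi=g_a^2$, both $\psi$ and $\nabla\psi$ grow at most linearly, and the bound becomes $C(\bar\epsilon_a+\bar\epsilon_a^2)$. The numbers $\Var x_a-v_a^{t+1}$ are bounded and their absolute values sum to $o(M)$, so they are negligible too.

\emph{Step 3: The next products are flat.} For $q\le t$, let $\Pi^q=\Delta_{t+1}\Theta^{t,q}$, and let $u$ be a deterministic unit vector. By \eqref{eq:prod}, $|\nabla(\Theta^{t,q}u)_a|\le C\lambda_a$. Splitting $\Ex(\Pi^qu)_a$ into a product of means and a covariance gives
\[
|\Ex(\Pi^qu)_a|\le C\,|\Ex(\Delta_{t+1})_{aa}|+C(\Ex\lambda_a^2)^{1/2}.
\]
The right side does not depend on $u$, so it bounds the norm of row $a$ of $\Ex\Pi^q$. Hence $\Ex\Pi^q\simeq0$, and $\Ex\Theta^{t+1,q}=\Psi_{t+1}\Ex\Pi^q\simeq0$. Again by \eqref{eq:prod},
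\[
|\nabla\Theta_{ab}^{t+1,q}|^2\le C\sum_{q<j\le t+1}\sum_c\big(\Theta_{ac}^{t+1,j}\Theta_{cb}^{j-1,q}\big)^2.
\]
This is at most $C\lambda_b^2$, and its sum over $a$ is at most $C$. By the Poincar\'e inequality, $\Theta^{t+1,q}$ is flat. The matrix $\Theta^{t+1,t+1}=\Psi_{t+1}$ is flat by assumption 1).

We record one more consequence. The variable $(u^\top\Pi^q)_c$ has gradient at most $C\lambda_c$, and its mean is bounded by the norm of column $c$ of $\Ex\Pi^q$. Therefore the numbers
\[
\nu_c=\max_{q\le t}\ \sup_{|u|=1}\Ex(u^\top\Pi^q)_c^2
\]
satisfy $\sum_c\nu_c=o(M)$.

\emph{Step 4: The coordinates are nearly uncorrelated.} Fix $a$ and a unit vector $u$. Let $f$ be either $\langle u,\xi\rangle$, or $\langle u,x-\Ex x\rangle$ with $u_a=0$. By the Poincar\'e inequality, the entries of $A_a\nabla f$ have variance at most $C\,\Ex[(\lambda_a')^2+|\nabla^2f\,A_a^\top|^2]$. The Hessian vanishes in the first case. In the second, \eqref{eq:hess} gives
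\begin{multline*}
\Ex|\nabla^2f\,A_a^\top|^2\le C\,\Ex\epsilon_a^2+C\sum_{q\le t}\Ex\max_c|Q_{ac}^q-\Ex Q_{ac}^q|^2\\
+C\sum_{q\le t}\sum_c\nu_c\,|\Ex Q_{ac}^q|^2.
\end{multline*}
This bound is independent of $u$. It sums over $a$ to $o(M)$, because $\sum_a|\Ex Q_{ac}^q|^2\le C$.

Now take $\varphi=g_a$ in \eqref{eq:stein}. The first two terms on the right are $O(\bar\epsilon_a)$. In the third, we may replace $A_a\nabla f$ by its mean $\Cov(y_a,f)$. By Step 2, $\Ex\psi(y_a)$ is within $C\bar\epsilon_a$ of $\Ex\psi(Z)=\Ex\nabla g_a(Z)$, which has the form $(0,\beta_a^{t+1})$. Thus
\[
\sup_u\big|\Cov(x_a,f)-\beta_a^{t+1}\Cov(\omega_a,f)\big|
\]
is negligible. The first choice of $f$ yields $\Cov(x,\zeta)\simeq0$ and $\Cov(x,\omega)\simeq\diag(\beta^{t+1})$. The second shows that the off-diagonal part of $\Cov(x)$ is $\simeq$ that of $\diag(\beta^{t+1})\Cov(\omega,x)$, and hence $\simeq0$. Step 2 handles the mean and the diagonal, and the induction is complete.
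\end{proof}

We now apply the lemma to prove Theorem \ref{thm:SE}.

\begin{proof}
On $\Omega$ we have $v^t\ge v_{\min}$. We first check that $\TV(v^t)$ is bounded in $n$. Let $\Omega'$ consist of the $(i,k)\in\Omega$ with $(i+1,k)\in\Omega$. Every profile $w$ on the segment from $v^t$ to $\Sh v^t$ is at least $v_{\min}$ on $\Omega'$. By Lemma \ref{lem:basic}a), $\sum_{a\in\Omega'}H_{ab}(w)^2\le\gamma_{\max}/v_{\min}$ for every $b$. Integrating Lemma \ref{lem:basic}b) along the segment gives
\[
\textstyle\sum_{a\in\Omega'}|\gamma_a(\Sh v^t)-\gamma_a(v^t)|\le C\TV(v^t).
\]
Hence $\TV(v^{t+1})\le C\TV(v^t)+2m$. Lemma \ref{lem:kernel}a) now shows that the off-diagonal entries of $\Hm(v^t)$ on $\Omega\times\Omega$ tend to zero uniformly.

From here on we restrict all matrices to $\Omega$, so that $M=mN$ and $\B^\top\K^{-2}\B\preceq\Hm\preceq v_{\min}^{-1}\Id$. Let $x^t=\U^t-\Gama$ and $z_a^t=R_a^t-\Gamma_a$, and let $\mathbf h$ be the diagonal part of $\Hm=\Hm(v^t)$. Then $z^t=\Psi_tx^t+\Xi_t\zeta$, with
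\begin{gather*}
\Psi_t=\Id-\mathbf h^{-1}\Hm,\qquad\Xi_t=\mathbf h^{-1}\B^\top\K^{-1},\\
C_t=\V-\mathbf h^{-1}\Hm\V-\V\Hm\mathbf h^{-1}+\mathbf h^{-1}\Hm\mathbf h^{-1}.
\end{gather*}
So assumption 1) holds, and $(C_t)_{aa}=1/\gamma_a(v^t)$.

Write $\Gamma_a=\chi_k(\omega_a)$ with $\omega$ standard Gaussian. Then $x_a^0=\Ex\Gamma_a-\chi_k(\omega_a)$, and $x_a^{t+1}=g(z_a^t,\omega_a)$, where
\[
g(z,\omega)=\frac{\eta_k(\chi_k(\omega)+z;\gamma)-\chi_k(\omega)-\gamma ez}{1-\gamma e}
\]
and $\gamma,e$ are as in the algorithm. For $z\sim N(0,1/\gamma)$, Equation \eqref{eq:scalar} gives $\Ex\,\partial_R\eta_k=\gamma e$, and therefore $\Ex[(\eta_k-\Gamma)z]=e$. It follows that $\Ex g=\Ex\,\partial_1g=0$ and $\Ex g^2=e/(1-\gamma e)=v_a^{t+1}$. This is assumption 3).

These functions need not satisfy assumption 2), so we approximate them. Given $\epsilon>0$, replace $\chi_k$ by a smooth compactly supported $\tilde\chi_k$ with $\Ex(\chi_k-\tilde\chi_k)^2\le\epsilon^2$, and mollify $\eta_k$ at scale $\epsilon$. This changes $g$ by at most $C(\epsilon+|\chi_k-\tilde\chi_k|)$. Since $\Ex\,\partial_1g=\gamma\,\Ex[zg]$, the three quantities in assumption 3) change by $O(\epsilon)$. We restore them exactly by subtracting an affine function of $z$ with coefficients $O(\epsilon)$ (a constant when $t=0$) and multiplying by $1+O(\epsilon)$. The resulting $\tilde g$ satisfy all the assumptions of the lemma. With $C$ independent of $\epsilon$, they are $C$-Lipschitz in $z$, and
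\[
|g-\tilde g|\le C|\chi_k-\tilde\chi_k|+C\epsilon\,(1+|z|+|\chi_k|).
\]
Induction on $t$ shows that the corresponding iterates obey $\Ex|x^t-\tilde x^t|^2\le C\epsilon^2M$.

Let $\mathbf L_1,\mathbf L_2$ be deterministic with bounded operator norms and $O(M)$ rows. Applying \eqref{eq:SEclaim} to $\tilde x^T$ and letting $\epsilon\to0$, we get
\[
\Ex|\mathbf L_1x^T+\mathbf L_2\zeta|^2=\tr\big(\mathbf L_1\V\mathbf L_1^\top+\mathbf L_2\mathbf L_2^\top\big)+o(M),
\]
where now $\V=\diag(v^T)$. Both errors have this form:
\begin{align*}
\hat\Gama-\Gama&=(\Id-\V\Hm)x^T+\V\B^\top\K^{-1}\zeta,\\
\B(\hat\Gama-\Gama)&=\K^{-1}\B x^T+(\Id-\K^{-1})\zeta,
\end{align*}
and $\sqrt s\,(\D\hat\Gama-\X)$ is the top block of the second vector. In the first line $\mathbf L_1\V\mathbf L_1^\top+\mathbf L_2\mathbf L_2^\top=\Sig(v^T)$, and in the second it equals $\B\Sig(v^T)\B^\top$. The theorem follows.
\end{proof}

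\renewcommand{\theequation}{C-\arabic{equation}}
\setcounter{equation}{0}
\section{Threshold Saturation (Proof of Theorem \ref{thm:saturation})}
\label{App:Saturation}
A \emph{ramp} is a profile with values in $[v_{\min},1]$ that is non-decreasing in the position, in every channel. Ramps form a convex set, and their total variation is at most $m$.

\begin{lemma}\label{lem:ramp}
The following hold uniformly over ramps $u,u'$ and atoms $a=(i,k)$.
\begin{enumerate}[ a) ]
\item If $0\le\ell\le\ell_n=o(n)$, then $\gamma_{(i+\ell,k)}(u)-\gamma_a(u)\to0$.
\item If $|u_b-u_b'|\le\delta$ at all positions within $Rn$ of $i$, then
\[
|\gamma_a(u)-\gamma_a(u')|\le C\delta+\epsilon_n(R),
\]
where $\lim_{R\to\infty}\limsup_n\epsilon_n(R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}b), $|\gamma_a(u)-\gamma_a(u')|$ is at most $C$ times the largest value of $\sum_{b\ne a}\kappa_{ab}|u_b-u_b'|$ along the segment between the two ramps. Lemma \ref{lem:kernel}b) then gives b). For a), take $u'=\Sh^\ell u$. By monotonicity, the set where $u'-u>\delta$ is covered by at most $m/\delta$ windows of length $2\ell$. Lemma \ref{lem:kernel}a) bounds the difference by $C\delta+o(1)$, for every $\delta>0$.
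\end{proof}

The next identity is exact, and $n$ is fixed in it. Let $w$ be a ramp with limits $w^\pm\in[0,1]^m$ at $\pm\infty$, and let $\gamma_k^\pm=\gamma_{(0,k)}(w^\pm)$. Put $w^\tau=(1-\tau)w+\tau\Sh w$, and define, for $i\in\mathbb Z$ and $0\le\tau\le1$,
\[
\tilde w_k(i+\tau)=w^\tau_{(i,k)},\qquad\tilde\gamma_k(i+\tau)=\gamma_{(i,k)}(w^\tau).
\]
These functions are continuous and piecewise smooth on $\mathbb R$. The first is non-decreasing and the second is non-increasing.

\begin{lemma}\label{lem:shift}
With this notation,
\begin{multline}\label{eq:shift}
\Phi_n(w^+,\gamma^+)-\Phi_n(w^-,\gamma^-)\\
=\frac12\sum_k\int_{\mathbb R}\Big[e_k(\tilde\gamma_k)-\frac{\tilde w_k}{1+\tilde\gamma_k\tilde w_k}\Big]d\tilde\gamma_k.
\end{multline}
\end{lemma}

\begin{proof}
If profiles converge pointwise, then $\K$ and $\K^{-1}$ converge strongly, and so $H_{aa}$ and $\gamma_a$ converge. In particular, $\tilde\gamma_k(\pm\infty)=\gamma_k^\pm$.

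For profiles with a summable difference, $\K(v')-\K(v)$ is of trace class. Its Fredholm determinant relative to $\K(v)$ satisfies
\begin{align*}
\mathcal D(v,v')&:=\log\det\big(\K(v')\K(v)^{-1}\big)\\
&=\int_0^1\sum_aH_{aa}\big(v+\tau(v'-v)\big)(v_a'-v_a)\,d\tau.
\end{align*}
Since determinants multiply and $\mathcal D$ is shift invariant, $\mathcal D(w,\Sh w)=\ell^{-1}\mathcal D(w,\Sh^\ell w)$ for every $\ell$. The non-negative weights $\ell^{-1}(\Sh^\ell w-w)$ have total mass $w_k^+-w_k^-$ in channel $k$. As $\ell\to\infty$, all but $o(1)$ of this mass lies at positions $-\ell+\sqrt\ell\le i\le-\sqrt\ell$. Seen from any such position, $w$ tends pointwise to $w^-$ and $\Sh^\ell w$ to $w^+$. By Lemma \ref{lem:basic}c),
\[
\mathcal D(w,\Sh w)=2\Lambda_n(w^+)-2\Lambda_n(w^-).
\]
On the other hand, $H_{aa}=\gamma_a/(1+\gamma_av_a)$, so the integral formula reads
\[
\mathcal D(w,\Sh w)=\sum_k\int_{\mathbb R}\frac{\tilde\gamma_k}{1+\tilde\gamma_k\tilde w_k}\,d\tilde w_k.
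\]
Adding half of this to the integral of the differential of $\sum_k[I_k(\tilde\gamma_k)-\frac12\log(1+\tilde\gamma_k\tilde w_k)]$ cancels the $d\tilde w_k$ terms and gives \eqref{eq:shift}.
\end{proof}

With these two lemmas we can prove Theorem \ref{thm:saturation}.

\begin{proof}
We compare $v^t$ with a recursion on a half-line. For $a=(i,k)$ with $i<0$, set $u_a^t=v_k^*$. For $i\ge0$, set $u_a^0=1$ and
\[
u_a^{t+1}=\max\{v_k^*,\ \phi_k(\gamma_a(u^t))\}.
\]
The map $u\mapsto\phi_k(\gamma_a(u))$ is order preserving and commutes with shifts. By induction, $u^t$ is a ramp, $u^{t+1}\le u^t$, and $v^{t+1}\le v^t\le u^t$. Also, by Lemma \ref{lem:basic}c), every profile $u\ge v^*$ satisfies
\begin{equation}\label{eq:floor}
\phi_k(\gamma_a(u))\ge\phi_k(\gamma_a(v^*))=v_k^*+o(1).
\end{equation}
So the maximum in the recursion changes it by only $o(1)$.

Suppose the theorem fails. By the monotonicity in $t$ and $i$, there are a channel $k_0$, a number $\epsilon_0>0$ and a subsequence of $n$ along which
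\[
\liminf_nu^t_{(Ln,k_0)}\ge v_{k_0}^*+\epsilon_0\quad\text{for every }t.
\]
By Lemma \ref{lem:ramp}a), the functions $x\mapsto u^t_{(\lfloor xn\rfloor,k)}$ on $[0,\infty)$ are asymptotically equicontinuous, uniformly in $t$. Along a further subsequence, they converge locally uniformly for every $t$. The limits $\bar u_k^t$ are equicontinuous and decrease in $t$, so they converge locally uniformly to a continuous non-decreasing function $\bar u_k$. Let $v_k^\infty=\bar u_k(\infty)$. Then $v^\infty\ge v^*$ and $v^\infty\ne v^*$.

Define a ramp $w$, depending on $n$, by $w_{(i,k)}=\bar u_k(i/n)$ for $i\ge0$ and $w_{(i,k)}=v_k^*$ for $i<0$. Apply Lemma \ref{lem:ramp}b) to $w$ and $u^t$, and let $n$, then $t$, and then $R$ tend to infinity. For every fixed $x$, this gives
\begin{equation}\label{eq:stall}
\max_{0\le i\le xn}\big|w_{(i,k)}-\phi_k(\gamma_{(i,k)}(w))\big|\to0.
\end{equation}
The same lemma, applied to $w$ and the constant profile $v^\infty$, gives
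\[
\lim_{x\to\infty}\limsup_n\ \sup_{i\ge xn}\big|\gamma_{(i,k)}(w)-\bar\gamma_k(v^\infty)\big|=0.
\]
Both estimates apply at $i=xn$ for integer $x$, so $v_k^\infty=\phi_k(\bar\gamma_k(v^\infty))$. Thus $(v^\infty,\bar\gamma(v^\infty))$ is critical, and \eqref{eq:stall} extends to the supremum over all $i\ge0$. Using \eqref{eq:floor} for $i<0$, we obtain $w_a\le\phi_k(\gamma_a(w))+o(1)$ uniformly over $\mathcal A$.

For $i\le x\le i+1$, we have $\tilde w_k(x)\le w_{(i+1,k)}$, and $\tilde\gamma_k(x)$ lies between $\gamma_{(i+1,k)}(w)$ and $\gamma_{(i,k)}(w)$. By Lemma \ref{lem:ramp}a), $\tilde w_k\le\phi_k(\tilde\gamma_k)+o(1)$ uniformly on $\mathbb R$. Since $e_k=\phi_k/(1+\gamma\phi_k)$, the bracket in \eqref{eq:shift} is at least $-o(1)$. The function $\tilde\gamma_k$ is non-increasing and bounded, so the right side of \eqref{eq:shift} is at most $o(1)$. Letting $n\to\infty$,
\[
\Phi(v^\infty,\bar\gamma(v^\infty))\le\Phi(v^*,\gamma^*).
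\]
Hence $(v^\infty,\bar\gamma(v^\infty))$ is a minimizer, which contradicts the maximality of $(v^*,\gamma^*)$.
\end{proof}

\renewcommand{\theequation}{D-\arabic{equation}}
\setcounter{equation}{0}
\section{Bayes Optimality \\ (Proof of Theorems \ref{thm:risk} and \ref{thm:main})}
\label{App:Optimal}
We first differentiate $F$. This needs some care, because critical pairs can appear and disappear as the parameters vary.

\begin{lemma}\label{lem:envelope}
For all $s,r\ge0$, the minimizers form a non-empty compact set, and $F$ is locally Lipschitz. Its right derivative in $s$ is the smallest value of $\partial_s\Lambda(v^*)$ over the minimizers, and its left derivative is the largest. The same holds for $r$. At a critical pair, $2\partial_r\Lambda(v)=\sum_ke_k(\gamma_k)$.
\end{lemma}

\begin{proof}
For $p\in[1,\infty)^m$, let $v=1/p$ coordinatewise, and
\begin{align*}
\mathcal L(p)&=\Lambda(v)+\tfrac12\textstyle\sum_k\log p_k\\
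&=\tfrac12\,\Ex\log\det\big(\diag(p)+r\Id+s\sqrt S\sqrt S^{\,\top}\big).
\end{align*}
This function is strictly concave, and $2\partial_k\mathcal L=1/(p_k+\bar\gamma_k(v))$, where $0\le\bar\gamma_k\le r+s\,\Ex S_k$. Also $\partial_r\Lambda=\sum_k\partial_k\mathcal L$, which proves the last claim. For $\alpha\in(0,1]^m$, let $\gamma_k=e_k^{-1}(\alpha_k)$ and
\begin{multline*}
\mathcal U(\alpha)=\max_{p\ge1}\big\{\mathcal L(p)-\tfrac12\langle p,\alpha\rangle\big\}\\
+\sum_k\big[I_k(\gamma_k)+\tfrac12(1+\log\alpha_k-\gamma_k\alpha_k)\big].
\end{multline*}
The maximizer $p$ is unique, and is characterized by
\begin{equation}\label{eq:KKT}
2\partial_k\mathcal L(p)\le\alpha_k,\ \text{ with equality unless }p_k=1.
\end{equation}
So $\mathcal U$ is continuously differentiable in $(\alpha,s,r)$. Its derivatives in $s$ and $r$ are those of $\Lambda$ at $v=1/p$, and
\begin{equation}\label{eq:gradU}
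2\,\partial_k\mathcal U=1/\alpha_k-\gamma_k-p_k=1/\phi_k(\gamma_k)-p_k.
\end{equation}
By \eqref{eq:KKT}, this is at most $r+s\,\Ex S_k-\gamma_k$, which is negative for small $\alpha_k$. Thus $\mathcal U$ attains its minimum in a compact box, locally uniformly in $(s,r)$.

Let $\alpha$ minimize $\mathcal U$, with maximizer $p$, and put $\alpha_k'=2\partial_k\mathcal L(p)\le\alpha_k$. By \eqref{eq:KKT}, the same $p$ is the maximizer on the whole segment from $\alpha'$ to $\alpha$. Only coordinates with $p_k=1$ vary there, and for these \eqref{eq:gradU} is non-negative. So $\alpha'$ also minimizes $\mathcal U$. If $\alpha_k'<1$, then \eqref{eq:gradU} vanishes at $\alpha'$, which gives $e_k^{-1}(\alpha_k')=\bar\gamma_k(v)$ and $v_k=\phi_k(\bar\gamma_k(v))$. If $\alpha_k'=1$, then $p_k=1$ and $\bar\gamma_k(v)=0$, and the same equations hold. Hence $(v,\bar\gamma(v))$ is critical.

Conversely, for any critical pair, $\alpha_k=e_k(\gamma_k)$ and $p=1/v$ satisfy \eqref{eq:KKT} with equality, and substitution gives $\mathcal U(\alpha)=\Phi(v,\gamma)$. It follows that $F=\min\mathcal U$, and that the vectors $1/p$ arising from minima of $\mathcal U$ are exactly the vectors $v^*$. By Danskin's theorem \cite{Danskin}, the minimum of a continuously differentiable family over a compact set is locally Lipschitz, and its directional derivative is the least directional derivative over the minimum points. This proves the lemma.
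\end{proof}

In particular, maximal minimizers exist. We now prove the two theorems together.

\begin{proof}
Let $N=Ln$. For any vector $x$,
\[
\langle x,\Sig(v)x\rangle=\min_y\Big\{\|y\|_2^2+\sum_av_a\big(x_a-\B_a^\top y\big)^2\Big\},
\]
so $\Sig(v)$ increases with the profile in the positive semidefinite order. For a constant profile $v$, the Fourier computation in Lemma \ref{lem:basic} shows that the $m$ diagonal entries of $\Sig(v)$ at one position sum to $2\partial_r\Lambda_n(v)$, and that this covariance gives each sample of the signal the variance $2\partial_s\Lambda_n(v)$. The code has $N$ positions and the signal has fewer than $N+n$ samples. Theorems \ref{thm:SE} and \ref{thm:saturation} therefore give, for every maximal minimizer,
\begin{equation}\label{eq:upper}
\begin{aligned}
\limsup\tfrac1N\Ex\|\hat\Gama-\Gama\|_2^2&\le2\,\partial_r\Lambda(v^*),\\
\limsup\tfrac1N\Ex\|\D\hat\Gama-\X\|_2^2&\le2\big(1+\tfrac1L\big)\partial_s\Lambda(v^*),
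\end{aligned}
\end{equation}
where first $n\to\infty$ and then $T\to\infty$. The same holds with $v^*$ replaced by the coordinatewise minimum of two maximal minimizers.

\emph{The mutual information.} Let $i_n(s,r)=I(\Gama;\overline\Y)/N$. By the I-MMSE relation, $2\partial_si_n=\mathcal R_X$ and $2\partial_ri_n=\mathcal R_\Gamma$, where the risks are now conditioned on both observations. They are uniformly bounded, and at most the errors of the algorithm. By Lemma \ref{lem:envelope}, the derivatives of $\Lambda$ in \eqref{eq:upper} equal those of $F$ at almost every point of any line parallel to an axis. We may therefore integrate \eqref{eq:upper} using Fatou's lemma.

At $s=0$ the only critical pair has $\gamma_k=r$, so $F(0,r)=\sum_kI_k(r)=i_n(0,r)$. Integration in $s$ gives $\limsup_ni_n\le(1+1/L)F$. Integration in $r$ gives, for $r'>r$,
\[
i_n(s,r)\ge i_n(s,r')-F(s,r')+F(s,r)-o(1).
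\]
Now $i_n(s,r')\ge i_n(0,r')=F(0,r')$, while $F(s,r')-F(0,r')\le Cs/(1+r')$ by \eqref{eq:Lambda} and Lemma \ref{lem:envelope}. Letting $r'\to\infty$, we obtain
\begin{equation}\label{eq:sandwich}
F\le\liminf_ni_n\le\limsup_ni_n\le\big(1+\tfrac1L\big)F.
\end{equation}
Each $i_n$ is concave in $s$ and in $r$, because the risks decrease as the observations improve. Since $L$ is arbitrary, the same is true of $F$.

\emph{The risks.} Let $r=0$ and let $s$ be regular. Concavity and \eqref{eq:sandwich} give, for every $h>0$,
\begin{align*}
\liminf_n\mathcal R_X&\ge\tfrac2h\big[F(s+h,0)-(1+\tfrac1L)F(s,0)\big],\\
\liminf_n\mathcal R_\Gamma&\ge\tfrac2h\big[F(s,h)-(1+\tfrac1L)F(s,0)\big].
\end{align*}
As $L\to\infty$ and then $h\to0$, these bounds tend to $2F'(s)$ and to twice the right derivative of $F$ in $r$.

By Lemma \ref{lem:envelope}, $\partial_s\Lambda(v^*)=F'(s)$ for every minimizer. The function $\partial_s\Lambda$ is strictly increasing in each $v_k$, so all minimizers are maximal. If there were two, their coordinatewise minimum in \eqref{eq:upper} would contradict the lower bound on $\mathcal R_X$ for large $L$. So the minimizer is unique, and the two lower bounds tend to $2\partial_s\Lambda(v^*)=\mathcal E_X$ and $2\partial_r\Lambda(v^*)=\mathcal E_\Gamma$. With \eqref{eq:upper}, this proves parts a) and b) of Theorem \ref{thm:main}. Part c) follows from the orthogonality of $\Gama-\Ex[\Gama|\Y]$ to all functions of $\Y$.

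\emph{Longer signals.} Finally, let $N/n\to\infty$, with either linear or circular convolution. Split the positions into blocks of length $Ln$ and a shorter remainder. Delete the samples of $\Y$ that involve the remainder or two different blocks. There are $O(N/L+Ln)$ of these, and each contributes at most $\frac12\log(1+s\sum_k\|d_k\|_2^2)$ to the mutual information. What is left consists of independent copies of the model of length $Ln$, each missing $O(n)$ samples. Hence
\[
\big|I(\Gama;\Y)/N-i_n(s,0)\big|\le C\,(1/L+Ln/N),
\]
and \eqref{eq:sandwich} gives $I(\Gama;\Y)/N\to F(s)$. When concave functions converge, their derivatives converge wherever the limit is differentiable. So $\mathcal R_X\to2F'(s)=\mathcal E_X(s)$ at every regular $s$, which completes the proof of Theorem \ref{thm:risk}.
\end{proof}

\end{document}
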